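# A Short Proof of the Priority Threshold in Joint Service Depth and Priority Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elmachtoub, Kanoria, and Tan (2026) study a single-server queue in which a planner chooses both the mean service time and the priority of each customer type. With two types and linear service value, they show that the impatient type is either excluded or subject to a priority threshold: it is served first when patient customers are few, and last when they are many. We give a short, self-contained proof of this characterization, including the equations for the optimal service depths and the behavior of the threshold. A product identity turns the two priority orders into two functions of one common variable, whose graphs cross at most once in the relevant range. The same crossing gives the threshold's monotonicity and an explicit lower bound on it.

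## 1. Introduction

When longer service is worth more to a customer, a provider must choose service times as well as a service order. The two choices interact, because the best order depends on the times. Elmachtoub, Kanoria, and Tan (2026), henceforth EKT, call the chosen mean service time the *service depth*. Their main theorem for two customer types (their Proposition 1) describes the welfare-maximizing policy. In particular, it shows that a large enough population of patient customers should be served ahead of the impatient ones.

Their proof solves the problem for each priority order separately, with several boundary cases, and computes four limiting values. It then uses an envelope argument and a comparison of minimizers to show that the threshold is monotone. A further argument shows that the threshold diverges. This suggests a question:

> *Can one comparison of the two priority orders deliver all of these conclusions?*

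We show that it can.

### 1.1. Main Contributions

1. We prove Proposition 1 of EKT in full. The exclusion regime follows from one chain of inequalities. In the other regime, one lemma handles both priority orders, and no boundary optima arise.
2. We obtain the monotonicity of the threshold by adding two optimality inequalities. Its divergence follows from an explicit lower bound, which is not stated in EKT.
3. We recover their optimal price menu and their tight $3/4$ welfare guarantee (their Propositions 3 and 4), so these results do not need the longer analysis either.

We do not treat their results on nonlinear values or on a continuum of types.

Section 2 discusses earlier work, and Section 3 gives the model. Section 4 states the results, and Section 5 concludes. The proofs are in the Appendix.

## 2. Literature Review

**Service rate control.** Anand et al. (2011) analyze queues in which slower service has higher value. Debo and Li (2021) design menus of service durations for customers who value duration differently. Ozbas and Bastopcu (2026) choose reasoning budgets for a language model operating as a queue. The model studied here is that of EKT, in which customers differ in their delay costs.

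**Priority control and design.** For given service times, the optimal order is the $c\mu$-rule (Cox and Smith 1961). Coffman and Mitrani (1980) describe the achievable mean sojourn times. Our product identity is a rearrangement of the standard formulas for preemptive priority.

The closest work is the proof in EKT, and we know of no other proof of their theorem. We keep three of its ideas: restricting to the two priority orders, eliminating the idle probability by the AM–GM inequality, and finding the threshold from monotonicity in the population ratio. A rescaling equivalent to our common variable, and the resulting single crossing, also appear near the end of their proof. There they are used at the threshold, to sign a derivative. Our contribution is to use that variable from the start, together with a lower bound shared by both orders. This removes the case analysis, the envelope argument, and the separate proof of divergence.

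**Monotone comparative statics.** Adding the optimality inequalities at two parameter values is the standard argument associated with Topkis (1978). Using a first-order condition to make the conclusion strict follows Edlin and Shannon (1998). We write out the instance that we need.

## 3. Problem Formulation

### 3.1. Queueing Framework

Customers of type $i\in\{1,2\}$ arrive in independent Poisson streams of rates $\lambda_i>0$. They incur a cost $\theta_i$ per unit of time in the system. A service depth $x_i\ge0$ gives an exponential service time with mean $x_i$ and a value $ax_i$. We assume throughout that
$$a>\theta_1>\theta_2>0,$$
so type 2 is the patient type. Write
$$\rho_i=\lambda_ix_i,\qquad z=1-\rho_1-\rho_2,\qquad r=\lambda_2/\lambda_1 .$$
The depths are *stable* if $z>0$. For stable depths, the mean sojourn times achievable by preemptive scheduling, with idling allowed, are those satisfying
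$$w_i\ge\frac{x_i}{1-\rho_i}\quad(i=1,2),\qquad \rho_1w_1+\rho_2w_2\ge\frac{\rho_1x_1+\rho_2x_2}{z}\tag{1}$$
(Coffman and Mitrani 1980, Theorem 2). As in EKT, a *policy* is a pair $(x,w)$ with stable depths that satisfies (1).

We use $h$ for the high-priority type and $\ell$ for the other type, and we put $r_h=\lambda_\ell/\lambda_h$. Thus $r_1=r$ and $r_2=1/r$. *Priority to $h$* means
$$w_h=\frac{x_h}{1-\rho_h},\qquad w_\ell=\frac{x_\ell+\rho_hw_h}{z}.\tag{2}$$
This point satisfies (1), with equality in the constraint on $w_h$ and in the joint constraint.

### 3.2. Centralized Benchmark

The planner chooses a policy to maximize the welfare $\mathcal W=\sum_i\lambda_i(ax_i-\theta_iw_i)$. Let $N_i=1+\lambda_iw_i$, which is one plus the mean number of type-$i$ customers present. Then
$$\mathcal W=a+\theta_1+\theta_2-K,\qquad K:=az+\theta_1N_1+\theta_2N_2 .$$
We call $K$ the *cost* of the policy and minimize it. The maximal welfare is denoted by $\mathcal W_C$.

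### 3.3. Decentralized Mechanism

When types are private, option $(x_i,w_i)$ carries a price $p_i$. A type-$j$ customer obtains surplus $ax_i-\theta_jw_i-p_i$ from it. A policy is *implementable* if, for some prices, each type weakly prefers its own option and has nonnegative surplus. The maximal welfare among implementable policies is denoted by $\mathcal W_D$.

## 4. Two-Type Model

### 4.1. Centralized Optimum

We begin with the classical rule for fixed depths.

**Lemma 1 ($c\mu$-rule).** *Fix stable depths. If $x_h/\theta_h<x_\ell/\theta_\ell$, then priority to $h$ is the unique cost-minimizing choice of $w$. If the two ratios are equal, both priority orders minimize the cost.*

The main theorem is the following. It is Proposition 1 of EKT, with the bound (4) added. Put
$$\tau=(a\theta_1\theta_2)^{1/3},$$
and note that $\theta_1^2<a\theta_2$ is equivalent to $\theta_1<\tau$.

**Proposition 1.**

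1. *If $\theta_1^2\ge a\theta_2$, the depths $x_1=0$ and $x_2=(1-\sqrt{\theta_2/a})/\lambda_2$ are optimal.*
2. *If $\theta_1^2<a\theta_2$, an optimal policy exists, and every optimal policy gives both types positive, finite depths. There is a unique $c=c(a,\theta_1,\theta_2)\in(0,\infty)$ such that the optimal policy gives priority to type 1 when $r<c$ and to type 2 when $r>c$. At $r=c$, each order has an optimal policy. When $h$ has priority, the optimal depths are the unique positive, stable solution of*
$$\begin{aligned}
&a\theta_\ell(1-\lambda_hx_h)\big((1+r_h)(1-\lambda_hx_h)^2-r_h\big)^2=\theta_h^2\big(\lambda_1\lambda_2x_h^2+(1-\lambda_hx_h)^2\big),\\
&x_\ell=\frac1{\lambda_\ell}\Big[1-\frac{\theta_\ell}{\theta_h}+\Big(2\frac{\theta_\ell}{\theta_h}(\lambda_1+\lambda_2)-\lambda_h\Big)x_h-\frac{\theta_\ell}{\theta_h}\lambda_h(\lambda_1+\lambda_2)x_h^2\Big].
\end{aligned}\tag{3}$$
*The threshold $c$ is strictly decreasing in $a$ and satisfies*
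$$c>\frac{\theta_1(\tau-\theta_2)}{\theta_2(\tau-\theta_1)}.\tag{4}$$
*In particular, $c\to\infty$ as $a\downarrow\theta_1^2/\theta_2$.*

EKT break the tie at $r=c$ in favor of type 1. The proof rests on the following identity.

**Lemma 2 (Product identity).** *Under priority to $h$,*
$$zN_1N_2=1+\lambda_1\lambda_2w_h^2 .\tag{5}$$

The cost is therefore a sum of three terms whose product is $\tau^3(1+\lambda_1\lambda_2w_h^2)$. Let $t=\theta_hN_h$ be the term of the prioritized type. For a given $t$, the better order is the one that needs the smaller $w_h$. Either order makes $w_h$ an affine function of $t$, so comparing the orders amounts to comparing two straight lines.

### 4.2. Optimal Decentralized Mechanism

As EKT observe, a policy is implementable exactly when $w_1\le w_2$. Necessity follows by adding the two incentive constraints. For sufficiency, take
$$p_1=ax_1-\theta_1w_1,\qquad p_2=ax_2-\theta_2w_2-(\theta_1-\theta_2)w_1.\tag{6}$$
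Type 1 then gets zero from its own option and $(\theta_1-\theta_2)(w_1-w_2)\le0$ from the other. Type 2 gets $(\theta_1-\theta_2)w_1\ge0$ from either option.

The next statement combines Propositions 3 and 4 of EKT. It is not used in the proof of Proposition 1.

**Proposition 2.** *If $\theta_1^2\ge a\theta_2$, the policy in Proposition 1(1) is implementable. If $\theta_1^2<a\theta_2$, then for every $r$ the best implementable policy gives priority to type 1 and solves (3) with $h=1$, and $\mathcal W_D<\mathcal W_C$ exactly when $r>c$. In both cases the prices (6) are nonnegative and $\mathcal W_D\ge\frac34\mathcal W_C$. The constant $\frac34$ is best possible.*

## 5. Conclusion

With linear service value, the joint choice of depth and priority reduces to a scalar minimization, and the better order is read off from one crossing. The argument uses linearity to write the cost as a sum of three terms with a known product. It does not settle whether a single threshold persists for general concave values.

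## Appendix. Proofs for Section 4

### A.1. Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Let $x_h/\theta_h\le x_\ell/\theta_\ell$. If $x_h=0$, then (2) minimizes both coordinates of $w$. Otherwise,
$$\sum_i\lambda_i\theta_iw_i=\frac{\theta_\ell}{x_\ell}(\rho_1w_1+\rho_2w_2)+\Big(\frac{\theta_h}{x_h}-\frac{\theta_\ell}{x_\ell}\Big)\rho_hw_h ,$$
and (2) minimizes both terms. When the ratios differ, no other point does so. ∎

*Proof of Lemma 2.* By (2), we have $(1-\rho_h)N_h=1$, $\rho_hN_h=\lambda_hw_h$, and $zN_\ell=1-\rho_h+\lambda_\ell\rho_hw_h$. Multiply the last equation by $N_h$. ∎

### A.2. Proof of Proposition 1

**Reformulation.** For $t>0$, define
$$Q_h(t)=1+r_h\Big(\frac t{\theta_h}-1\Big)^2,\qquad
\phi_h(t)=t+2\sqrt{\frac{\tau^3Q_h(t)}{t}},\qquad
\psi(t)=t+2\sqrt{\frac{\tau^3}{t}} .$$
Since $\psi'(t)=1-(\tau/t)^{3/2}$, the function $\psi$ strictly decreases up to $\tau$ and strictly increases afterward. Its minimum is $3\tau$. Each $\phi_h$ is at least $\psi$, so it tends to infinity at both ends of $(0,\infty)$ and attains a minimum $m_h\ge3\tau$.

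Under priority to $h$, put $t=\theta_hN_h$. The right side of (5) is then $Q_h(t)$, so
$$K=t+az+\frac{\theta_1\theta_2Q_h(t)}{tz}\ \ge\ \phi_h(t)\tag{7}$$
by AM–GM. For each $t$, equality holds at exactly one $z>0$.

**Part 1: the case $\tau\le\theta_1$.** By Lemma 1, it suffices to consider the two priority orders. Under either order, $zN_1N_2\ge1$ and $\theta_1N_1\ge\theta_1\ge\tau$. Hence
$$K\ \ge\ \theta_1N_1+az+\frac{\theta_2}{zN_1}\ \ge\ \psi(\theta_1N_1)\ \ge\ \psi(\theta_1).$$
Equality holds throughout for priority to type 1 with $x_1=0$ and $z=\sqrt{\theta_2/a}$. This proves Part 1.

**Part 2: the case $\tau>\theta_1$.** We first show that minimizing the lower bound (7) solves the original problem.

**Lemma 3.** *Let $\tau>\theta_1$. Then $m_1<\psi(\theta_1)$. For each $h$ with $m_h\le m_1$, every minimizer of $\phi_h$ lies in $(\theta_1,\tau)$, and exactly one policy with priority to $h$ has cost $m_h$. Its depths are the unique positive, stable solution of (3).*

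*Proof.* We have $\phi_1(\theta_1)=\psi(\theta_1)$ and $\phi_1'(\theta_1)=\psi'(\theta_1)<0$, so $m_1<\psi(\theta_1)$. For $t\le\theta_1$, we have $\phi_h(t)\ge\psi(t)\ge\psi(\theta_1)>m_h$. Thus any minimizer $t$ of $\phi_h$ exceeds $\theta_1$.

Fix such a $t$, choose $z$ to give equality in (7), and put $y=\theta_h/t\in(0,1)$. Then $(y,z)$ minimizes the middle expression of (7), namely
$$\frac{\theta_h}{y}+az+\theta_\ell\,\frac{y^2+r_h(1-y)^2}{yz},$$
over the open quadrant. Its partial derivatives vanish, which gives
$$ayz^2=\theta_\ell\big(y^2+r_h(1-y)^2\big),\qquad \theta_hz=\theta_\ell\big(y^2-r_h(1-y^2)\big).\tag{8}$$
Dropping the terms in $r_h$ yields $az^2>\theta_1\theta_2/t$ and $z<\theta_1\theta_2/t^2$. Together these imply $t<\tau$. The second also implies $z<\theta_\ell y/t<y$. Therefore
$$x_h=(1-y)/\lambda_h,\qquad x_\ell=(y-z)/\lambda_\ell$$
are positive, stable depths. Under priority to $h$ they have $\theta_hN_h=t$, so their cost is $m_h$. Substituting the second equation of (8) into the first, and into $x_\ell$, gives (3).

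By (7), every policy with priority to $h$ and cost $m_h$ arises in this way. It remains to see that (8) has only one solution with $0<y<1$ and $z>0$. The second equation makes $z/y$ an increasing function of $y$. The first reads $ay(z/y)^2=\theta_\ell\big(1+r_h(1/y-1)^2\big)$. Its left side increases with $y$ wherever $z>0$, and its right side decreases on $(0,1)$. ∎

By Lemma 1, (7), and Lemma 3, the minimum cost is $\min(m_1,m_2)$. It is attained with priority to $h$ exactly when $m_h\le m_\ell$, and then the depths are given by (3). By Lemma 1, every optimal policy has the depths of an optimal priority policy, and is itself a priority policy unless $m_1=m_2$. So only the comparison of $m_1$ with $m_2$ remains.

**The crossing.** For $t>\theta_1$, the difference $\phi_1(t)-\phi_2(t)$ has the sign of $Q_1(t)-Q_2(t)$. This is the sign of $r-R(t)$, where
$$R(t)=\frac{t/\theta_2-1}{t/\theta_1-1}=\frac{\theta_1}{\theta_2}\Big(1+\frac{\theta_1-\theta_2}{t-\theta_1}\Big).$$
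The function $R$ is strictly decreasing and does not involve $a$ or $r$. If $m_h\le m_\ell$ and $t$ minimizes $\phi_h$, then $t\in(\theta_1,\tau)$ and $\phi_h(t)\le\phi_\ell(t)$. Consequently,
$$r\le R(t)\ \text{ if } h=1,\qquad\qquad r\ge R(t)>R(\tau)\ \text{ if } h=2.\tag{9}$$

**The threshold.** Each $m_h$ is a minimum of concave functions of $r_h$, so it is concave in $r_h$ and hence continuous in $r\in(0,\infty)$. As $r$ grows, $m_2$ does not increase. Also $m_1$ strictly increases, because its minimizers differ from $\theta_1$.

By (9), $m_1<m_2$ for $r\le R(\tau)$. As $r\to\infty$, we have $3\tau\le m_2\le\phi_2(\tau)\to3\tau$, whereas $m_1\ge3\tau$ is strictly increasing. So $m_1>m_2$ for large $r$. Therefore $m_1-m_2$ has a unique zero $c$, where it changes from negative to positive, and $c>R(\tau)$. This is (4). As $a\downarrow\theta_1^2/\theta_2$, we have $\tau\downarrow\theta_1$, so $c\to\infty$.

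**Dependence on $a$.** Write $\phi_h(t)=t+\sqrt a\,g_h(t)$, where $g_h$ does not involve $a$. Suppose that $\theta_1^2/\theta_2<a<\bar a$ and $c(a)\le c(\bar a)$, and take $r=c(a)$. Then priority to type 2 is optimal at $a$; let $t$ minimize $\phi_2$ there. Priority to type 1 is optimal at $\bar a$; let $\bar t$ minimize $\phi_1$ there.

By (9), $R(t)\le r\le R(\bar t)$, so $t\ge\bar t$. Optimality at $a$ and at $\bar a$ gives, respectively, the two inequalities
$$\frac{t-\bar t}{\sqrt a}\ \le\ g_1(\bar t)-g_2(t)\ \le\ \frac{t-\bar t}{\sqrt{\bar a}} .$$
Since $a<\bar a$, they force $t=\bar t$ and $g_1(t)=g_2(t)$. Thus $t$ minimizes $\phi_2$ at both parameter values, and
$$1+\sqrt a\,g_2'(t)=0=1+\sqrt{\bar a}\,g_2'(t).$$
This is impossible. Hence $c(a)>c(\bar a)$, which completes the proof of Proposition 1. ∎

### A.3. Proof of Proposition 2

If $\tau\le\theta_1$, the optimal policy has $w_1=0$, $p_1=0$, and $\lambda_2p_2=\mathcal W_C>0$, so there is nothing more to prove. Assume $\tau>\theta_1$. The last two steps below follow the arguments of EKT.

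**Implementability and prices.** Take the policy given by Lemma 3 with $h=1$. Put $n=\lambda_1w_1$, $b=\lambda_2w_1$, $v=\theta_1/\theta_2$, and $M=y/z$. Then $1/y=1+n$ and $b=rn$, so (5) and (8) become
$$N_2=(1+nb)M,\qquad az=\theta_2N_2,\qquad M=\frac{v(1+n)}{1-2b-nb}>v+n+2b .$$
Hence $N_2>1+2b$, which gives $w_2>2w_1$, and the policy is implementable. Next, $ay=\theta_2N_2M>\theta_1$, so $p_1=w_1(ay-\theta_1)>0$. Finally, $M-1$ exceeds both $b$ and $v-1+n$, so
$$\lambda_2p_2/\theta_2=N_2(M-2)+1-(v-1)b=(1+nb)(M-1)^2-b(v-1+n)>0 .$$

**Optimality.** Consider any policy with $w_1\le w_2$. If $x_1/\theta_1<x_2/\theta_2$, then Lemmas 1 and 3 and (7) give $K\ge m_1$, with equality only for the policy above.

Otherwise $x_1\ge x_2$. Priority to type 2 then minimizes the cost for these depths, and by (2) it has $w_1\ge w_2$. The segment joining the two policies therefore contains a policy with $w_1=w_2=\bar w$ and no greater cost. By (1) and Cauchy–Schwarz, $(\lambda_1+\lambda_2)\bar w\ge(1-z)/z$. Thus
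$$K\ \ge\ \theta_1+az+\theta_2/z\ \ge\ \psi(\theta_1)\ >\ m_1 .$$
So $\mathcal W_D=a+\theta_1+\theta_2-m_1$, which is below $\mathcal W_C$ exactly when $r>c$.

**The welfare gap.** Let $u=\sqrt{\tau/\theta_1}>1$, so that $\sqrt{a\theta_2}=\theta_1u^3$. From $m_1<\psi(\theta_1)$ and $m_1,m_2\ge3\tau$, we get
$$\mathcal W_C-\mathcal W_D\le\psi(\theta_1)-3\tau=\theta_1(u-1)^2(2u+1),\qquad
\mathcal W_D\ge\frac{(\theta_1u^3-\theta_2)^2}{\theta_2}.\tag{10}$$
The last quantity is at least $\theta_1(u^3-1)^2$. Hence
$$\frac{\mathcal W_C-\mathcal W_D}{\mathcal W_D}\le\frac{2u+1}{(u^2+u+1)^2}\le\frac13 ,$$
that is, $\mathcal W_D\ge\frac34\mathcal W_C$.

For tightness, let $r\to\infty$. Then $m_2\to3\tau$. For $h=1$, positivity of $z$ in (8) gives $y^2>r/(1+r)$, so $t\to\theta_1$. Since $\psi(t)\le m_1<\psi(\theta_1)$, we get $m_1\to\psi(\theta_1)$. Both bounds in (10) are therefore attained in the limit. Now let $\theta_2\uparrow\theta_1$ with $\theta_1$ and $u$ fixed, and then let $u\downarrow1$. The ratio $(\mathcal W_C-\mathcal W_D)/\mathcal W_D$ tends to $1/3$. ∎
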